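\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Osc}{Osc}

\title{Sharp small-noise asymptotics for finite-time coherent sets}
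\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-time coherent sets are computed from the singular vectors of a transfer operator in which a map $T$ is preceded and followed by noise of radius $\e$.
Froyland proved that the optimal coherence ratio satisfies $\rho_\e\le 1+\sigma_2$, that $1-\sigma_2=O(\e)$, and that features of the singular vectors are no narrower than a power of $\e$.
We determine the true size of all three quantities, in every dimension and on domains with boundary.
We compute the limit of $(1-\sigma_k)/\e^2$ for every $k$, even when $T$ is only measurable.
For a $C^1$ diffeomorphism we show that $(2-\rho_\e)/\e$ converges to an anisotropic isoperimetric constant, and that optimal coherent sets converge to its minimisers.
Thus $2-\rho_\e$ is asymptotically a multiple of $\sqrt{1-\sigma_2}$.
The singular vectors are H\"older continuous uniformly in $\e$ when $T$ is bi-Lipschitz, and uniformly Lipschitz under a Dini condition.
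The features of the $k$th singular vector have width of exact order $k^{-1/d}$, independently of the noise.
\end{abstract}

\section{Introduction}

Many time-dependent flows contain regions, such as ocean eddies and polar vortices, that exchange little mass with their surroundings over a given period.
A deterministic flow only deforms such a region, so leakage has to be defined by adding a small amount of diffusion.
The amplitude of this diffusion is seldom known accurately, and one needs to understand how the computed regions depend on it.

The \emph{probabilistic} approach to these coherent sets was introduced in matrix form in \cite{FSM10} and given an analytic foundation by Froyland \cite{F13}.
One adds noise of radius $\e$ before and after a map $T$ and forms the normalised transfer operator $\Le$, with singular values $1=\sigma_1\ge\sigma_2\ge\cdots$.
The quality of the best coherent partition is a number $\rho_\e\le2$.
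Theorem 2 and Corollary 4 of \cite{F13} state, the second for smooth $T^{-1}$, that
\begin{equation}\label{old}
\rho_\e\le1+\sigma_2,\qquad 1-\sigma_2\le C\e .
\end{equation}
Corollary 3 of \cite{F13} bounds the width of an $O(1)$ feature of a left (resp.\ right) singular vector from below by a multiple of $\e^{d+1}$ (resp.\ $\e^{(d+5)/2}$), in dimensions $d\le3$.

The \emph{geometric} approach \cite{F15,FK20,KK20} looks for sets whose boundaries remain small, using eigenfunctions of a dynamic Laplacian.
Several links between the two approaches are known for smooth dynamics.
Froyland \cite{F15} proved that $\e^{-2}(\Le^*\Le-I)f$ converges at interior points to a multiple of the dynamic Laplacian of $f$, for $f\in C^3$.
Froyland and Kwok \cite{FK20} gave a uniform version on weighted manifolds.
These expansions identify $\e^2$ as the natural scale for the gap, but apply only to test functions with controlled derivatives.
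For a related model, the advection-diffusion equation, Karrasch and Schilling \cite{KS21} proved convergence of the first nontrivial singular value and vector under Dirichlet conditions.
In the same model, Schilling, Karrasch and Junge \cite{SKJ21} found the leading-order leakage from one fixed smooth material set, and suggested on this basis that coherent sets solve an isoperimetric problem in the limit.

We are not aware of earlier results on the convergence of the spectrum of $\Le$, on the limit of the optimum over all measurable pairs of sets, or on bounds for its singular vectors that are uniform in $\e$.
In this work we prove the following, on Lipschitz domains in any dimension.
\begin{enumerate}
\item For every $k$, $(1-\sigma_k)/\e^2\to\lambda_k/(2(d+2))$, where $\lambda_k$ is the $k$th minimax value of an explicit quadratic form (Theorem \ref{specthm}).
The map may be discontinuous and non-invertible.
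If $T$ is bi-Lipschitz, then $1-\sigma_k$ is comparable to $\min\{1,\e^2k^{2/d}\}$ for all $k\ge2$ at once.
For smoother data the error in the expansion of $\sigma_k$ is $O(\e^3)$ (Theorem \ref{ratethm}), and this order is attained.
\item If $T$ is bi-Lipschitz, the first bound in (\ref{old}) improves to $\rho_\e\le2-c\sqrt{1-\sigma_2}$, which is of the correct order.
If $DT$ and the initial density are continuous, then $\rho_\e=2-\mathfrak h\e+o(\e)$ for an explicit isoperimetric constant $\mathfrak h$, and optimal pairs converge along subsequences to its minimisers (Theorem \ref{setthm}).
Without continuity, $(2-\rho_\e)/\e$ need not converge.
\item If $T$ is bi-Lipschitz, the singular vectors are H\"older continuous up to the boundary, uniformly in $\e$, and they are uniformly Lipschitz under a Dini condition (Theorem \ref{regthm}).
The dependence on $k$ is sharp in the whole range $\sigma_k\ge1/2$.
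\end{enumerate}
All constants depend on $T$; we make no claim of uniformity in the flow duration.

Several of our tools come from problems without dynamics.
Spectral convergence is known for the ball walk on a closed manifold \cite{LM10} and for the Metropolis chain on a Lipschitz domain \cite{DLM11}.
Our compactness arguments follow the theory of nonlocal approximations to Sobolev norms and perimeters \cite{AB98,BBM01,Ponce04}; see \cite{GSBLB16} for the convergence of Cheeger cuts.
Calder, Garc\'{\i}a Trillos and Lewicka \cite{CGL22} used coupling to prove Lipschitz estimates above the scale $\e$ for isotropic kernels on closed manifolds with $C^2$ density.
To treat boundaries and rough anisotropic kernels we adapt instead the compactness method of Avellaneda and Lin \cite{AL87} and the iteration of Armstrong, Smart and Shen \cite{ASm16,ASh16}.
What is particular to the present problem is that the unknown is a pair of functions, one on each side of $T$.
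The quadratic energy of a pair splits exactly into two static energies, which is why the first result needs no regularity of $T$.

The paper is organised as follows.
Section 2 defines $\Le$ and writes both optimisation problems in terms of one family of energies.
Section 3 treats the singular values for measurable $T$.
Section 4 specialises to bi-Lipschitz $T$ and treats the coherence ratio, the regularity of singular vectors, and the rate of convergence.
Section 5 contains examples showing the limits of these results.
The more technical proofs are in the Appendix.

\section{Transfer Operators with Small Random Perturbations}

\subsection{The setting}

Let $\ell$ be Lebesgue measure on $\R^d$, $d\ge1$, and put $\alpha_\e=\one_{B_\e(0)}/\ell(B_\e(0))$ and $\alpha=\alpha_1$.
Inside an expectation, $\xi$ and $\eta$ are independent random vectors with density $\alpha$.
Each has covariance $I/(d+2)$.

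\begin{assumption}\label{A1}
$X,Y\subset\R^d$ are bounded connected open sets with Lipschitz boundary, $T:X\to Y$ is measurable, $\mu$ is a probability measure on $X$, and $\nu=\mu\circ T^{-1}$.
These measures have densities $h_\mu$ and $h_\nu$ that are bounded above and below by positive constants on $X$ and $Y$, respectively.
\end{assumption}

The density bounds correspond to the standing hypotheses of \cite[Section 5]{F13}, where $T$ is also a diffeomorphism.
From Section 4 on we use a Lipschitz version of that hypothesis.

\begin{assumption}\label{A2}
Assumption \ref{A1} holds, $T$ is defined and bi-Lipschitz on an open neighbourhood of $\overline X$, and $Y=T(X)$.
\end{assumption}

We draw $\bx$ from $\mu$, perturb it to $\bz$, set $\bw=T\bz$, and independently perturb $\bw$ to $\by$.
There are two conventions at the boundary.
\begin{itemize}
\item \emph{Free noise:} $\bz$ is uniform on $B_\e(\bx)$ and $\by$ is uniform on $B_\e(\bw)$, as in \cite[Section 4.2]{F13}.
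This involves $T$ outside $X$, and we use it only under Assumption \ref{A2}.
\item \emph{Confined noise:} $\bz$ is uniform on $B_\e(\bx)\cap X$ and $\by$ is uniform on $B_\e(\bw)\cap Y$, as in \cite{DJM16}.
\end{itemize}
Under Assumption \ref{A2} every result holds for both conventions.
Under Assumption \ref{A1} alone, the noise is confined.

Throughout, $c$ and $C$ are positive constants depending only on $X,Y,T,\mu$, and $\e$ lies below a threshold with the same dependence.
We write $a\asymp b$ if $cb\le a\le Cb$.
Since $X$ is Lipschitz, $\ell(X\cap B_r(x))\asymp r^d$ for $x\in\overline X$ and $r\le\diam X$, and any $x,x'\in X$ are joined in $X$ by a path of length at most $C|x-x'|$.
The same is true of $Y$.

Let $p_X(x,z)$ and $p_Y(w,y)$ be the transition densities of the two perturbations.
The transition density from $\bx$ to $\by$ is $p(x,y)=\int p_X(x,z)p_Y(Tz,y)\,dz$.

\begin{lemma}\label{basic}
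\quad
\begin{enumerate}
\item $p_X(x,z)\le C\alpha_\e(z-x)$, and $p_X(x,z)\ge\alpha_\e(z-x)$ for $x,z\in X$. The same holds for $p_Y$ and $Y$.
\item The densities of $\bz,\bw,\by$ are at most $C$, are at least $c$ on $X,Y,Y$, and converge in $L^1(\R^d)$ to $h_\mu,h_\nu,h_\nu$, respectively.
\item $p\le C\e^{-d}$, and for $x,x'\in X$,
\[
\e^d\sup_y|p(x,y)-p(x',y)|+\int|p(x,y)-p(x',y)|\,dy\le C|x-x'|/\e .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 and the bounds for $\bz$ follow from the volume estimate above.
The density of $\bz$ equals $\alpha_\e*h_\mu$ at distance more than $2\e$ from $\partial X$, so it converges in $L^1$.
For confined noise the law of $\bz$ lies between $c\mu$ and $C\mu$, so that of $\bw$ lies between $c\nu$ and $C\nu$.
For free noise the bounds for $\bw$ hold because $T$ is bi-Lipschitz.
Convergence passes to $\bw$ because push-forward does not increase total variation.
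The step from $\bw$ to $\by$ is the same as that from $\bx$ to $\bz$.
Part 3 follows from part 1 and
$\int|p_X(x,z)-p_X(x',z)|\,dz\le C\e^{-d}\ell(B_\e(x)\triangle B_\e(x'))\le C|x-x'|/\e$.
\end{proof}

Let $\nu_\e$ be the law of $\by$, with density $h_{\nu_\e}(y)=\int p(x,y)\,d\mu(x)$, and let $Y_\e=\{h_{\nu_\e}>0\}$.
The operator $\Le:L^2(\mu)\to L^2(\nu_\e)$ of \cite{F13} and its dual are
\[
\Le f(y)=\frac{\int p(x,y)f(x)\,d\mu(x)}{h_{\nu_\e}(y)}=\E[f(\bx)\mid\by=y],\qquad \Le^*g(x)=\int p(x,y)g(y)\,dy .
\]
By Lemma \ref{basic} (3), $\Le$ is Hilbert--Schmidt, and its singular values $1=\sigma_1\ge\sigma_2\ge\cdots$ satisfy
\begin{equation}\label{HS}
\sum_k\sigma_k^2=\iint\frac{p(x,y)^2}{h_{\nu_\e}(y)}\,d\mu(x)\,dy\le C\e^{-d}.
\end{equation}
For $\sigma_k>0$ we fix orthonormal left and right singular vectors $f_k$ and $g_k$, so that $\Le f_k=\sigma_kg_k$ and $\Le^*g_k=\sigma_kf_k$.
Their dependence on $\e$ is left implicit.

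\subsection{Singular vectors and coherent pairs as minimisers}

For $q\in\{1,2\}$ define
\[
\En_q(f,g)=\E|f(\bx)-g(\by)|^q .
\]
Then $\En_2(f,g)=\|f\|_\mu^2+\|g\|_{\nu_\e}^2-2\langle\Le f,g\rangle_{\nu_\e}$.
The nonzero eigenvalues of the compact self-adjoint operator $(f,g)\mapsto(\Le^*g,\Le f)$ are the nonzero numbers $\pm\sigma_k$.
By the minimax principle,
\begin{equation}\label{minimax}
1-\sigma_k=\inf_{\dim Z=k}\ \max_{0\ne(f,g)\in Z}\frac{\En_2(f,g)}{\|f\|_\mu^2+\|g\|_{\nu_\e}^2},
\end{equation}
where $Z$ ranges over subspaces of $L^2(\mu)\oplus L^2(\nu_\e)$.

Call a pair of measurable sets $A\subset X$, $B\subset Y_\e$ \emph{admissible} if $m:=\mu(A)=\nu_\e(B)\in(0,1)$.
The quantity bounded in \cite[Theorem 2]{F13} is the supremum over admissible pairs
\[
\rho_\e=\sup_{A,B}\left\{\frac{\langle\Le\one_A,\one_B\rangle_{\nu_\e}}{\mu(A)}+\frac{\langle\Le\one_{X\setminus A},\one_{Y_\e\setminus B}\rangle_{\nu_\e}}{\mu(X\setminus A)}\right\}.
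\]
For an admissible pair, $\Prob(\bx\in A,\by\notin B)=\Prob(\bx\notin A,\by\in B)=\En_1(\one_A,\one_B)/2$.
Hence
\begin{equation}\label{setform}
2-\rho_\e=\inf_{A,B}\frac{\En_1(\one_A,\one_B)}{2m(1-m)} .
\end{equation}

Both problems gain compactness from a two-function version of a standard smoothing estimate.

\begin{lemma}\label{smooth}
Let $\Omega$ be $X$ or $Y$, and $q\in\{1,2\}$.
There is a linear map $S_\e:L^q(\Omega)\to W^{1,q}(\Omega)$ such that for all $\phi\in L^q(\Omega)$ and all measurable $\psi$,
\[
\|\phi-S_\e\phi\|_q^q+\|\psi-S_\e\phi\|_q^q+\e^q\|\nabla S_\e\phi\|_q^q\le C\iint_{\Omega\times\Omega}\alpha_\e(z-x)|\phi(x)-\psi(z)|^q\,dx\,dz .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{appsmooth}.
\end{proof}

Given $g\in L^q(\nu_\e)$, put $u(w)=\int p_Y(w,y)g(y)\,dy$, so that $u(\bw)=\E[g(\by)\mid\bx,\bz]$.
Jensen's inequality and the triangle inequality give
\begin{equation}\label{jensen}
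\E|f(\bx)-u(T\bz)|^q\le\En_q(f,g),\qquad \E|u(\bw)-g(\by)|^q\le2^q\En_q(f,g).
\end{equation}
For $q=2$, orthogonality gives the exact splitting
\begin{equation}\label{split}
\En_2(f,g)=\E|f(\bx)-u(T\bz)|^2+\E|u(\bw)-g(\by)|^2 .
\end{equation}
By Lemma \ref{basic}, the left sides in (\ref{jensen}) dominate, up to a constant, the double integral in Lemma \ref{smooth} for the pair $(f,u\circ T)$ on $X$ and for the pair $(u,g)$ on $Y$.
In particular,
\begin{equation}\label{Sf}
\|f-S_\e f\|_q^q+\e^q\|\nabla S_\e f\|_q^q\le C\En_q(f,g).
\end{equation}

\begin{lemma}\label{compact}
Suppose that, along a sequence $\e\to0$, $f_\e$ is bounded in $L^q(X)$ and $\En_q(f_\e,g_\e)=O(\e^q)$.
Let $u_\e$ be obtained from $g_\e$ as above.
Then there is $g$ such that, along a subsequence, $u_\e,g_\e\to g$ in $L^q(Y)$ and $f_\e,u_\e\circ T\to g\circ T$ in $L^q(X)$.
Moreover $g\circ T\in BV(X)$.
\end{lemma}
\begin{proof}
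By (\ref{Sf}), $S_\e f_\e$ is bounded in $W^{1,q}(X)$.
By Rellich's theorem a subsequence converges in $L^q(X)$ to some $f\in BV(X)$.
By Lemma \ref{smooth} on $X$, both $f_\e$ and $u_\e\circ T$ converge to $f$.
Composition with $T$ is an isometry from $L^q(\nu)$ into $L^q(\mu)$.
Therefore $u_\e$ is Cauchy in $L^q(Y)$, and its limit $g$ satisfies $g\circ T=f$.
By Lemma \ref{smooth} on $Y$, $u_\e-g_\e\to0$.
\end{proof}

\section{The case of $T$ measurable}

In this section we use only Assumption \ref{A1}, unless stated otherwise.
Define
\[
\mathcal V=\{g\in H^1(Y):g\circ T\in H^1(X)\},\qquad Q(g)=\int_X|\nabla(g\circ T)|^2\,d\mu+\int_Y|\nabla g|^2\,d\nu ,
\]
\[
\lambda_k=\inf_{Z\subset\mathcal V,\ \dim Z=k}\ \max_{0\ne g\in Z}\frac{Q(g)}{\|g\|_\nu^2},
\]
with $\lambda_k=\infty$ if $\dim\mathcal V<k$.
The form $Q$ is closed and $\mathcal V$ embeds compactly in $L^2(\nu)$.
The finite $\lambda_k$ are therefore the eigenvalues of a self-adjoint operator on the closure of $\mathcal V$, whose eigenfunctions we call eigenfunctions of $Q$.
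As $Y$ is connected, $0=\lambda_1<\lambda_2$.

Under Assumption \ref{A2} one has $\mathcal V=H^1(Y)$, and with $f=g\circ T$,
\[
Q(g)=\int_X\nabla f\cdot\Sigma\nabla f\,d\mu,\qquad \Sigma=I+(DT)^{-1}(DT)^{-\top}.
\]
In that case the numbers $-\lambda_k/2$ are the Neumann eigenvalues of the dynamic Laplacian of \cite{F15,FK20}.

The next two lemmas identify $Q/(d+2)$ as the limit of $\e^{-2}\En_2$.

\begin{lemma}\label{lower}
If $q=2$ in Lemma \ref{compact}, then $g\in\mathcal V$, and along the subsequence $\liminf\e^{-2}\En_2(f_\e,g_\e)\ge Q(g)/(d+2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}, each term in (\ref{split}) is at least
\[
\e^2\int_\Omega\int h_\e(x)F_\e(x,\xi)^2\alpha(\xi)\,d\xi\,dx,\qquad F_\e(x,\xi)=\frac{\psi_\e(x+\e\xi)-\phi_\e(x)}{\e}\one_\Omega(x+\e\xi).
\]
For the first term, $(\Omega,\phi_\e,\psi_\e)=(X,f_\e,u_\e\circ T)$ and $h_\e=h=h_\mu$.
For the second, $(\Omega,\phi_\e,\psi_\e)=(Y,u_\e,g_\e)$, $h_\e$ is the density of $\bw$, and $h=h_\nu$.
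In both cases $h_\e\asymp1$, $h_\e\to h$ in $L^1$, and $\psi_\e$ converges in $L^2(\Omega)$ to a limit $\psi$, equal to $g\circ T$ or $g$.

The $F_\e$ are bounded in $L^2(\Omega\times B_1(0))$; let $F$ be any weak limit point.
For $\chi\in C_c^\infty(\Omega)$ and small $\e$, the identity $\int\xi\alpha\,d\xi=0$ gives
\[
\iint F_\e\chi(x)\xi\alpha(\xi)\,d\xi\,dx=\int\psi_\e(z)\int\frac{\chi(z-\e\xi)-\chi(z)}{\e}\xi\alpha(\xi)\,d\xi\,dz\to-\frac1{d+2}\int\psi\nabla\chi .
\]
Thus $\psi\in H^1(\Omega)$ and $\int F\xi\alpha\,d\xi=\nabla\psi/(d+2)$.
Bessel's inequality for the orthonormal functions $\sqrt{d+2}\,\xi_i$ gives $\int F^2\alpha\,d\xi\ge|\nabla\psi|^2/(d+2)$.
Since $\sqrt{h_\e}F_\e\rightharpoonup\sqrt hF$, weak lower semicontinuity bounds the lower limit of the double integral from below by $\int h|\nabla\psi|^2/(d+2)$.
Add the two terms.
\end{proof}

\begin{lemma}\label{upper}
If $f,g\in H^1(\R^d)$ and $f(\bz)=g(T\bz)$ almost surely for all small $\e$, then
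\[
\En_2(f,g)\le C\e^2(\|\nabla f\|_2^2+\|\nabla g\|_2^2),\qquad \lim_{\e\to0}\e^{-2}\En_2(f,g)=\frac{Q(g)}{d+2}.
\]
Every $g\in\mathcal V$ has an extension that belongs to such a pair.
\end{lemma}
\begin{proof}
Put $\xi_\e=(\bz-\bx)/\e$ and $\eta_\e=(\by-\bw)/\e$.
Then
\[
g(\by)-f(\bx)=\bigl(f(\bx+\e\xi_\e)-f(\bx)\bigr)+\bigl(g(\bw+\e\eta_\e)-g(\bw)\bigr).
\]
By Lemma \ref{basic}, $(\bx,\xi_\e)$ and $(\bw,\eta_\e)$ have densities at most $C$ on $\R^d\times B_1(0)$.
For $\phi\in H^1(\R^d)$, the quotient $(\phi(x+\e\xi)-\phi(x))/\e$ has norm at most $C\|\nabla\phi\|_2$ in $L^2(\R^d\times B_1(0))$ and converges there to $\xi\cdot\nabla\phi(x)$.
This proves the inequality and shows that
\[
\e^{-2}\En_2(f,g)=\E|\xi_\e\cdot\nabla f(\bx)+\eta_\e\cdot\nabla g(\bw)|^2+o(1).
\]
We may set the first summand to zero when $\dist(\bx,\partial X)\le\e$, and the second when $\dist(\bw,\partial Y)\le\e$, at a cost $o(1)$.
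Off these events, $\xi_\e$ given $\bx$, and $\eta_\e$ given $(\bx,\bz)$, have density $\alpha$.
So the cross term vanishes, and the sum of the square terms tends to $Q(g)/(d+2)$ by Lemma \ref{basic} (2).

For the last claim, extend $g$ to $H^1(\R^d)$.
For confined noise let $f$ be any $H^1$ extension of $g\circ T$.
For free noise let $f$ be $g\circ T$ times a cutoff equal to $1$ near $\overline X$.
\end{proof}

\begin{theorem}\label{specthm}
Under Assumption \ref{A1}:
\begin{enumerate}
\item For every $k\ge1$,
\[
\lim_{\e\to0}\frac{1-\sigma_k}{\e^2}=\frac{\lambda_k}{2(d+2)}\in[0,\infty].
\]
\item If $\lambda_k<\infty$, every sequence $\e\to0$ has a subsequence along which $f_j\to\bar g_j\circ T$ in $L^2(X)$ and $g_j\to\bar g_j$ in $L^2(Y)$ for $j\le k$.
The $\bar g_j$ are orthonormal eigenfunctions of $Q$ with eigenvalues $\lambda_j$.
\item For all $k\ge2$, $1-\sigma_k\ge c\min\{1,\e^2k^{2/d}\}$.
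Under Assumption \ref{A2}, $1-\sigma_k\asymp\min\{1,\e^2k^{2/d}\}$.
The constants and the threshold for $\e$ do not depend on $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a $k$-dimensional subspace of $\mathcal V$, apply Lemma \ref{upper} to a basis, and use the span of the resulting pairs in (\ref{minimax}).
On this span $\e^{-2}\En_2\to Q/(d+2)$ and the denominator tends to $2\|g\|_\nu^2$.
Pointwise convergence of quadratic forms in finite dimension is uniform on bounded sets, so $\limsup(1-\sigma_k)/\e^2\le\lambda_k/(2(d+2))$.

Conversely, take a sequence along which $(1-\sigma_k)/\e^2$ has a finite limit.
For $a\in\R^k$,
\begin{equation}\label{comb}
\En_2\Bigl(\sum a_jf_j,\sum a_jg_j\Bigr)=2\sum a_j^2(1-\sigma_j)\le2(1-\sigma_k)|a|^2 .
\end{equation}
By Lemma \ref{compact} we may assume that $(f_j,g_j)\to(\bar g_j\circ T,\bar g_j)$ for $j\le k$.
The $f_j$ are orthonormal in $L^2(\mu)$, so the $\bar g_j$ are orthonormal in $L^2(\nu)$.
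Lemma \ref{lower} gives $Q(\sum a_j\bar g_j)\le2(d+2)|a|^2\lim(1-\sigma_k)/\e^2$, which proves part 1.
Applied to a single pair it now gives $Q(\bar g_j)\le\lambda_j$.
Inductively, $\bar g_j$ minimises the Rayleigh quotient on the orthogonal complement of $\bar g_1,\dots,\bar g_{j-1}$.
This proves part 2.

For part 3, (\ref{Sf}) and (\ref{comb}) give
$\|f-S_\e f\|_2^2+\e^2\|\nabla S_\e f\|_2^2\le C(1-\sigma_k)\|f\|_2^2$
on the span of $f_1,\dots,f_k$.
Either $1-\sigma_k\ge1/(4C)$, or $\|S_\e f\|_2\ge\|f\|_2/2$ on this span.
In the second case the $k$th Neumann eigenvalue of $-\Delta$ on $X$ is at most $4C(1-\sigma_k)/\e^2$.
By Weyl's law and connectedness, that eigenvalue is at least $ck^{2/d}$ for $k\ge2$.

Under Assumption \ref{A2}, let $f$ range over the span of the first $k$ Dirichlet eigenfunctions of a fixed cube with closure in $X$.
Put $g=f\circ T^{-1}$ and extend both by zero.
Then (\ref{minimax}) and the inequality in Lemma \ref{upper} give $1-\sigma_k\le C\e^2k^{2/d}$.
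\end{proof}

\section{The case of $T$ bi-Lipschitz}

Assumption \ref{A2} holds throughout this section.
Put $\hat\bx=T^{-1}\by$, and let $\tilde\bx$ be a conditionally independent copy of $\bx$ given $\by$.
There is a constant $R\ge2$ such that $p(x,y)=0$ unless $|T^{-1}y-x|\le R\e/2$.
Thus $|\hat\bx-\bx|\le R\e/2$ and $|\tilde\bx-\bx|\le R\e$.
For exact constants we need one more hypothesis.

\begin{assumption}\label{A3}
Assumption \ref{A2} holds, $T$ is $C^1$, and $h_\mu$ is continuous on $\overline X$.
\end{assumption}

Under this assumption let $\omega$ be a concave modulus of continuity for $h_\mu$ and for $DT$ near $\overline X$.
For $x\in\overline X$ let
\[
\zeta_x=\xi+DT(x)^{-1}\eta,
\]
let $K_x$ be the density of $\zeta_x$, and put $W_x=h_\mu(x)K_x*K_x$.
Since $K_x$ is a convolution of uniform densities on two ellipsoids, $K_x$ and $W_x$ are even and Lipschitz, uniformly in $x$, and they depend continuously on $x$.
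Moreover
\begin{equation}\label{moment}
\int W_x(\zeta)\zeta\zeta^\top d\zeta=\frac{2h_\mu(x)}{d+2}\Sigma(x).
\end{equation}

\begin{lemma}\label{kernel}
Let Assumption \ref{A3} hold.
Let $K^\e(x,\cdot)$ be the density of $(\hat\bx-\bx)/\e$ given $\bx=x$, and let $W^\e$ be the joint density of $(\bx,(\tilde\bx-\bx)/\e)$.
There is a constant $C_0$ such that if $x_0\in\overline X$, $r\ge\e$, $x\in X\cap B_r(x_0)$ and $\dist(x,\partial X)\ge C_0\e$, then for all $\zeta$,
\[
|K^\e(x,\zeta)-K_{x_0}(\zeta)|+|W^\e(x,\zeta)-W_{x_0}(\zeta)|\le C\omega(r).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{appsmooth}.
\end{proof}

\subsection{Scaling of the coherence ratio with $\e$}

For a set $A$ of finite perimeter in $X$, with reduced boundary $\partial^*A$ and unit normal $n$, define
\[
\Per_T(A)=\int_{X\cap\partial^*A}\E|n\cdot\zeta_x|\,h_\mu\,d\Hd,\qquad
\mathfrak h=\inf_{0<\mu(A)<1}\frac{\Per_T(A)}{2\mu(A)(1-\mu(A))}.
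\]

\begin{theorem}\label{setthm}
Under Assumption \ref{A2}, $2-\rho_\e\asymp\e$.
Under Assumption \ref{A3},
\[
\rho_\e=2-\mathfrak h\e+o(\e).
\]
In the latter case, let $(A_\e,B_\e)$ be admissible pairs that achieve $\rho_\e$ up to $o(\e)$.
Then every sequence $\e\to0$ has a subsequence along which $\one_{A_\e}\to\one_A$ in $L^1(X)$ and $\one_{B_\e}\to\one_{T(A)}$ in $L^1(Y)$, where $A$ attains $\mathfrak h$.
\end{theorem}
\begin{proof}
\emph{Step 1: the order of magnitude.}
By the Poincar\'e inequality in $W^{1,1}(X)$ and (\ref{Sf}), every admissible pair satisfies
\[
2m(1-m)=\iint|\one_A(x)-\one_A(x')|\,d\mu\,d\mu\le C\bigl(\|\one_A-S_\e\one_A\|_1+\|\nabla S_\e\one_A\|_1\bigr)\le\frac C\e\En_1(\one_A,\one_B).
\]
So $2-\rho_\e\ge c\e$ by (\ref{setform}).
Conversely, the first coordinates of $\bx$ and $\hat\bx$ have medians $t,t'$ with $|t-t'|\le R\e$.
The sets $A=\{x_1>t\}$ and $B=\{(T^{-1}y)_1>t'\}$ are admissible with $m=1/2$, and $\one_A(\bx)=\one_B(\by)$ unless $|\bx_1-t|\le2R\e$.
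So $2-\rho_\e\le C\e$.

\emph{Step 2: compactness.}
Consider admissible pairs $(A_\e,B_\e)$, of mass $m_\e$, whose quotient in (\ref{setform}) is $O(\e)$.
If $m_\e\to0$ along a sequence, Lemma \ref{compact} applies to $(\one_{A_\e}/m_\e,\one_{B_\e}/m_\e)$ with $q=1$.
This is impossible, because $\one_{A_\e}/m_\e$ has $\mu$-integral $1$ and tends to $0$ in measure.
Taking complements excludes $m_\e\to1$.
Lemma \ref{compact} now gives a subsequence along which $\one_{A_\e}$ and $G_\e:=\one_{B_\e}\circ T$ both converge in $L^1(X)$ to $\one_A$, where $A$ has finite perimeter and $0<\mu(A)<1$.

\emph{Step 3: the lower bound.}
From now on Assumption \ref{A3} holds.
We have
\[
\En_1(\one_{A_\e},\one_{B_\e})=\iint h_\mu(x)K^\e(x,\zeta)|\one_{A_\e}(x)-G_\e(x+\e\zeta)|\,dx\,d\zeta .
\]
Averaging over $\pm\zeta$ and using the triangle inequality eliminates $A_\e$:
\[
\frac{\En_1(\one_{A_\e},\one_{B_\e})}{\e}\ge\iint h_\mu(x)\min_\pm K^\e(x,\pm\zeta)\frac{|G_\e(x+\e\zeta)-G_\e(x-\e\zeta)|}{2\e}\,dx\,d\zeta .
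\]
Fix $\zeta$, and take $\psi\in C_c^1(X)$ with $|\psi(x)|<h_\mu(x)K_x(\zeta)$ on its support.
By Lemma \ref{kernel} and the evenness of $K_x$, the integral in $x$ is eventually at least
\[
\left|\int\psi(x)\frac{G_\e(x+\e\zeta)-G_\e(x-\e\zeta)}{2\e}\,dx\right|\to\left|\int_A\zeta\cdot\nabla\psi\right|=\left|\int_{\partial^*A}\psi\,\zeta\cdot n\,d\Hd\right|.
\]
The supremum of the right side over such $\psi$ is $\int_{X\cap\partial^*A}h_\mu K_x(\zeta)|\zeta\cdot n|\,d\Hd$.
Fatou's lemma in $\zeta$ gives
\begin{equation}\label{setlower}
\liminf\e^{-1}\En_1(\one_{A_\e},\one_{B_\e})\ge\Per_T(A).
\end{equation}

\emph{Step 4: the upper bound for smooth sets.}
Let $v\in C_c^\infty(\R^d)$, and let $t>0$ be a regular value with $\Hd(\{v=t\}\cap\partial X)=0$.
Suppose that $A=X\cap\{v>t\}$ has $0<\mu(A)<1$, so that $\Gamma=X\cap\{v=t\}$ is nonempty.
For $s\in\R$ put $B^s=\{y\in Y_\e:v(T^{-1}y)>t+\e s\}$.
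By the coarea formula,
\[
\frac{\Prob(\bx\in A,\by\notin B^s)}{\e}=\int_0^\infty\int_{X\cap\{v=t+\e\tau\}}\Prob\bigl(v(\hat\bx)\le t+\e s\mid\bx=x\bigr)\frac{h_\mu}{|\nabla v|}\,d\Hd\,d\tau .
\]
Only a bounded range of $\tau$ contributes.
By Lemma \ref{kernel}, the conditional probability is $\Prob(\nabla v(x)\cdot\zeta_x\le s-\tau)+o(1)$, uniformly on compact subsets of $X$.
The contribution of a closed neighbourhood $N$ of $\partial X$ has upper limit $O(\Hd(\{v=t\}\cap N))$, which is small if $N$ is thin.
The same argument applies to the opposite flux, so
\begin{align*}
\e^{-1}\Prob(\bx\in A,\by\notin B^s)&\to\int_\Gamma\E(s-\nabla v\cdot\zeta_x)_+\frac{h_\mu}{|\nabla v|}\,d\Hd,\\
\e^{-1}\Prob(\bx\notin A,\by\in B^s)&\to\int_\Gamma\E(\nabla v\cdot\zeta_x-s)_+\frac{h_\mu}{|\nabla v|}\,d\Hd .
\end{align*}
Subtracting, $\e^{-1}(\mu(A)-\nu_\e(B^s))\to s\int_\Gamma h_\mu|\nabla v|^{-1}d\Hd$.
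Since $\nu_\e(B^s)$ is continuous in $s$, there are $s_\e\to0$ for which $(A,B^{s_\e})$ is admissible.
Both probabilities are monotone in $s$ and both limits are continuous in $s$.
Adding them therefore gives $\e^{-1}\En_1(\one_A,\one_{B^{s_\e}})\to\Per_T(A)$.

\emph{Step 5: approximation.}
Let $A$ be any set of finite perimeter with $0<\mu(A)<1$.
As $X$ is Lipschitz, there are $v_i\in C_c^\infty(\R^d)$ with $v_i\to\one_A$ in $L^1(X)$ and $\int_X|\nabla v_i|\to\Hd(X\cap\partial^*A)$.
Reshetnyak's theorem \cite[Theorem 2.39]{AFP} says that under this convergence one may pass to the limit in $\int_XF(x,\nabla v_i/|\nabla v_i|)|\nabla v_i|$ for every bounded continuous $F$.
With the coarea formula, this gives
\[
\int_\R\Per_T(\{v_i>t\})\,dt=\int_X\E|\nabla v_i\cdot\zeta_x|\,d\mu\to\Per_T(A).
\]
Fix $\tau\in(0,1/2)$.
Almost every $t$ is a regular value of $v_i$ with $\Hd(\{v_i=t\}\cap\partial X)=0$.
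So we can choose such values $t_i\in(\tau,1-\tau)$ with $\Per_T(\{v_i>t_i\})\le\Per_T(A)/(1-2\tau)+o(1)$.
The sets $X\cap\{v_i>t_i\}$ converge to $A$ in measure.
Applying Step 4 to them and letting $\tau\to0$ gives $\limsup(2-\rho_\e)/\e\le\mathfrak h$.
Together with Step 2 and (\ref{setlower}), this proves both remaining claims.
\end{proof}

Theorems \ref{specthm} and \ref{setthm} give the sharp form of the first inequality in (\ref{old}).

\begin{corollary}
Under Assumption \ref{A2}, $2-C\sqrt{1-\sigma_2}\le\rho_\e\le2-c\sqrt{1-\sigma_2}$.
Under Assumption \ref{A3},
\[
\lim_{\e\to0}\frac{2-\rho_\e}{\sqrt{1-\sigma_2}}=\mathfrak h\sqrt{\frac{2(d+2)}{\lambda_2}} .
\]
\end{corollary}

\begin{remark}
With $s=|DT(x)^{-\top}n|$, the weight in $\Per_T$ is $\E|\xi_1+s\eta_1|$.
For $d=1$ and $s\le1$ it equals $1/2+s^2/6$.
It is proportional neither to the weight $1+s$ in the dynamic Cheeger constant of \cite{F15}, nor to the weight $\sqrt{1+s^2}$ that corresponds to the geometry of mixing of \cite{KK20,SKJ21}.
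The limiting spectrum involves only the covariance of the noise, whereas the limiting set problem involves its shape.
\end{remark}

\subsection{Regularity of singular vectors of $\Le$}

Let $f=f_k$, $g=g_k$ and $\sigma=\sigma_k$, where $k\ge2$ and $\sigma\ge1/2$.
Define the length
\[
r_\sigma=\frac{\e}{\sqrt{1-\sigma}} .
\]
By (\ref{HS}), $k\le C\e^{-d}$.
So Theorem \ref{specthm} (3) gives $r_\sigma\asymp k^{-1/d}$; in particular $\e\le r_\sigma\le C$.
It also shows that $\sigma_k\ge1/2$ whenever $k\le c\e^{-d}$.

\begin{assumption}\label{A4}
Assumption \ref{A3} holds, $\partial X$ is $C^1$, and $\omega$ can be chosen to be a modulus of continuity for the unit normal of $\partial X$ as well, with $\int_0^1\omega(t)\,dt/t<\infty$.
\end{assumption}

For a function $\phi$ and a pair of points $(x,\tilde x)$, write $\delta\phi=\phi(\tilde x)-\phi(x)$.
The pair $(\bx,\tilde\bx)$ is exchangeable and $\E[f(\tilde\bx)\mid\bx]=\Le^*\Le f(\bx)=\sigma^2f(\bx)$.
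Hence
\begin{equation}\label{weak}
\E[\delta f\,\delta\phi]=2(1-\sigma^2)\int f\phi\,d\mu\quad\text{for }\phi\in L^2(\mu),\qquad 1-\sigma^2\asymp\frac{\e^2}{r_\sigma^2}.
\end{equation}
Put $[\phi]_B=(\ell(B)^{-1}\int_B\phi^2)^{1/2}$ and $\Osc(x_0,r)=\inf_{\kappa\in\R}[f-\kappa]_{X\cap B_r(x_0)}$.
Below the scale $\e$ we use the smoothing effect of the kernel, as in \cite{F13}.
Above that scale we treat (\ref{weak}) as an elliptic equation.

\begin{lemma}\label{small}
The function $f$ is bounded and continuous, and for $x,x'\in X$ with $|x-x'|\le R\e$,
\[
|f(x)-f(x')|\le C\frac{|x-x'|}{\e}\sup_{x_0\in X}\Osc(x_0,2R\e).
\]
\end{lemma}

\begin{proposition}\label{decay}
There are $\gamma\in(0,1]$ and $r_*>0$, depending only on $X,Y,T,\mu$, with the following property.
If $\e\le r\le r_1\le r_*$, and either $x_0\in\partial X$ or $B_{r_1}(x_0)\subset X$, then
\[
\Osc(x_0,r)\le C\Bigl(\frac r{r_1}\Bigr)^\gamma\Bigl(\Osc(x_0,r_1)+\frac{r_1^2}{r_\sigma^2}\|f\|_\infty\Bigr).
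\]
Under Assumption \ref{A4} one can take $\gamma=1$.
\end{proposition}

These are proved in Appendices \ref{appsmall}--\ref{applip}.

\begin{theorem}\label{regthm}
Let Assumption \ref{A2} hold, let $1/2\le\sigma<1$, and let $\gamma$ be as in Proposition \ref{decay}, so that $\gamma=1$ under Assumption \ref{A4}.
\begin{enumerate}
\item For $x,x'\in X$ and $y,y'\in Y$,
\[
|f(x)-f(x')|\le C\|f\|_\infty\Bigl(\frac{|x-x'|}{r_\sigma}\Bigr)^\gamma,\qquad |g(y)-g(y')|\le C\|f\|_\infty\Bigl(\frac{|y-y'|}{r_\sigma}\Bigr)^\gamma .
\]
On the possibly larger set $Y_\e$, the second bound holds with $|y-y'|+\e$ in place of $|y-y'|$.
\item $\|g\|_\infty\asymp\|f\|_\infty\le Cr_\sigma^{-d/2}$.
\item For every $x_0\in X$, one has $\inf f\le0\le\sup f$ on $X\cap B_{Cr_\sigma}(x_0)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Rescale $f$ and $g$ by the same factor so that $\|f\|_\infty=1$.

1. We claim that
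\begin{equation}\label{camp}
\Osc(x_0,r)\le C(r/r_\sigma)^\gamma\qquad\text{for all }x_0\in\overline X,\ r>0.
\end{equation}
Put $r_2=\min\{r_\sigma,r_*\}\asymp r_\sigma$.
The claim is trivial for $r\ge r_2$.
Let $\e\le r\le r_2$ and $t=\dist(x_0,\partial X)$.
If $t=0$ or $t\ge r_2$, use Proposition \ref{decay} with $r_1=r_2$.
If $0<t\le r$, compare with the ball of radius $2r$ about a nearest boundary point.
If $r<t<r_2$, the previous case gives (\ref{camp}) at radius $t$, and we use Proposition \ref{decay} with $r_1=t$.
So (\ref{camp}) holds for $r\ge\e$.
For $r<\e$, Lemma \ref{small} then gives $\Osc(x_0,r)\le C(r/\e)(\e/r_\sigma)^\gamma$, and the claim follows.
Campanato's theorem \cite[Theorem 2.9]{Giusti} says that, on a Lipschitz domain and for $0<\gamma\le1$, the $C^{0,\gamma}$ seminorm is at most $C\sup_{x_0,r}r^{-\gamma}\Osc(x_0,r)$.
This is the bound for $f$.

For $y\in Y_\e$, $\sigma g(y)$ is an average of values of $f$ within $R\e$ of $T^{-1}y$.
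This gives the bound on $Y_\e$, and the bound on $Y$ when $|y-y'|\ge\e$.
Let $y,y'\in Y$ with $|y-y'|<\e$.
Then $p_Y(w,y)=p_Y(w,y')$ unless $w\in B_\e(y)\triangle B_\e(y')$, so $|p(x,y)-p(x,y')|\le C\e^{-d-1}|y-y'|$.
Since $h_{\nu_\e}\ge c$ on $Y$, the laws of $\bx$ given $\by=y$ and given $\by=y'$ differ by at most $C|y-y'|/\e$ in total variation.
On the union of their supports $f$ oscillates by at most $C(\e/r_\sigma)^\gamma$.
This proves the remaining case.

2. The first relation holds because $\Le$ and $\Le^*$ are averaging operators and $\sigma\ge1/2$.
By part 1, $|f|\ge1/2$ on some set $X\cap B_{cr_\sigma}(x_0)$, so $\|f\|_\mu^2\ge cr_\sigma^d$.
Undo the rescaling.

3. Suppose that $r\ge R\e$ and $\inf f>0$ on $X\cap B_{2r}(x_0)$.
Take $\chi=(1-|x-x_0|/r)_+$ and $\phi=\chi^2/f$ in (\ref{weak}).
For $a,b>0$ one has $(a-b)(s^2/a-t^2/b)\le(s-t)^2$, so $\delta f\,\delta\phi\le|\delta\chi|^2$.
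Thus
\[
c\e^2r_\sigma^{-2}\mu(B_{r/2}(x_0))\le\E|\delta\chi|^2\le C\e^2r^{-2}\mu(B_r(x_0)),
\]
and $r\le Cr_\sigma$.
The same applies to $-f$, and $R\e\le Rr_\sigma$.
\end{proof}

\begin{corollary}
Under Assumption \ref{A2}, for all $k\ge2$ with $\sigma_k\ge1/2$, the narrowest feature of $f_k$ has width
\[
\inf\bigl\{|x-x'|:|f_k(x)-f_k(x')|\ge\tfrac12\|f_k\|_\infty\bigr\}\asymp k^{-1/d}.
\]
Under Assumption \ref{A4}, the Lipschitz constant of $f_k$ is comparable to $k^{1/d}\|f_k\|_\infty$.
Under either assumption, the convergence in Theorem \ref{specthm} (2) is uniform on $X$ and on $Y$.
\end{corollary}
\begin{proof}
The first two claims follow from Theorem \ref{regthm} (1), and from (3) applied at a point where $|f_k|$ is nearly maximal.
The last follows from (1), (2) and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The rate of convergence of the singular values}

The Lipschitz bound controls the boundary layer, and this yields an error estimate.

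\begin{theorem}\label{ratethm}
If Assumption \ref{A4} holds with $\omega(t)=Ct$, then for each fixed $k$,
\[
\sigma_k=1-\frac{\lambda_k}{2(d+2)}\e^2+O(\e^3).
\]
\end{theorem}
\begin{proof}
Let $k\ge2$; constants may now depend on $k$.
Let $Z$ be the space of functions $\bar g\circ T$ with $\bar g$ in the $\lambda_k$-eigenspace of $Q$.
It is finite-dimensional and spanned by limits of singular vectors, so its elements are Lipschitz by Theorem \ref{regthm}.
They also lie in $H^2(X)$, as do all weak solutions of a conormal problem with Lipschitz coefficients and $L^2$ right side on a $C^{1,1}$ domain \cite[Section 2.2.2]{Grisvard}.
Let $u$ be the $L^2(\mu)$-projection of $f=f_k$ onto $Z$.
By Theorem \ref{specthm} (2), $\|u\|_\mu\to1$.

Take $\phi=u$ in (\ref{weak}).
Both $f$ and $u$ are uniformly Lipschitz, so the points $\bx$ outside $X'=\{x\in X:\dist(x,\partial X)>(C_0+R)\e\}$ contribute $O(\e^3)$.
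Therefore
\[
\frac{2(1-\sigma_k^2)}{\e^2}\|u\|_\mu^2=\int_0^1\!\!\int_0^1\!\!\int\!\!\int_{X'}W^\e(x,\zeta)\,\zeta\cdot\nabla f(x+t\e\zeta)\ \zeta\cdot\nabla u(x+s\e\zeta)\,dx\,d\zeta\,ds\,dt+O(\e).
\]
Put $x_0=x+t\e\zeta$.
Replacing $\nabla u(x+s\e\zeta)$ by $\nabla u(x_0)$ costs $O(\e\|\nabla^2u\|_1)$.
Replacing $W^\e(x,\zeta)$ by $W_{x_0}(\zeta)$ costs $O(\e)$, by Lemma \ref{kernel}.
Changing variable to $x_0$ and extending the integral to $X$ costs $O(\e)$.
By (\ref{moment}) the right side is then
\[
\frac2{d+2}\int\nabla f\cdot\Sigma\nabla u\,d\mu+O(\e)=\frac{2\lambda_k}{d+2}\|u\|_\mu^2+O(\e).
\]
Finally, $1-\sigma_k^2=2(1-\sigma_k)+O(\e^4)$.
\end{proof}

\section{Examples}

\subsection{A discontinuous, non-invertible map}

Let $X=Y=(0,1)$, $\mu=\ell$, and $Tx=2x\bmod1$ almost everywhere, with confined noise.
Then $\mathcal V=\{g\in H^1(0,1):g(0)=g(1)\}$ and $Q(g)=5\int_0^1(g')^2$.
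So $\lambda_2=20\pi^2$, and Theorem \ref{specthm} gives $1-\sigma_2\sim10\pi^2\e^2/3$.

\subsection{Failure of the Lipschitz bound at a corner}

Let $X$ be the planar sector $\{0<r<1,\ 0<\theta<3\pi/2\}$, let $\mu$ be uniform, and let $T$ be the identity.
If $j$ is a positive zero of $J_{2/3}'$, then $J_{2/3}(jr)\cos(2\theta/3)$ is an eigenfunction of $Q$ that is not H\"older continuous with any exponent above $2/3$.
By Theorem \ref{specthm} (2) it is a linear combination of limits of singular vectors.
So Theorem \ref{regthm} with $\gamma=1$ is false under Assumption \ref{A3} alone.
We have not determined whether the Dini condition can be weakened.

\subsection{Failure of convergence of the coherence ratio}

We show that the limit in Theorem \ref{setthm} can fail to exist under Assumption \ref{A2}, even if $DT$ and $h_\mu$ have a single point of discontinuity.

Take $X=(-1,1)$ and free noise.
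For an even function $s:\R\to[1,2]$ put
\[
T(x)=\int_0^xs,\qquad h_\mu(x)=\frac{c_s}{\varphi(s(x))},\qquad \varphi(s)=\E|\xi+\eta/s|=\frac12+\frac1{6s^2},
\]
where $c_s$ normalises $\mu$.
If $s$ is continuous, every boundary point has weight $c_s$ in $\Per_T$, so $\mathfrak h=2c_s$.
Fix a continuous, non-constant, $1$-periodic $\Psi:\R\to[1,2]$ with $\Psi(0)=1$.
Since $1/\varphi$ is strictly concave on $[1,2]$,
\[
\kappa:=\varphi\Bigl(\int_0^1\Psi\Bigr)\int_0^1\frac1{\varphi(\Psi)}<1 .
\]
Let $s(x)=\Psi(n^2|x|/a_n)$ on the blocks $a_n\le|x|\le2a_n$, $n\ge1$, and $s=1$ elsewhere.
The $a_n$ are chosen inductively from $a_1=1/4$.
Let $s_n$ be the continuous function that has only the first $n$ blocks.
By Theorem \ref{setthm} we can choose $\e_n\le1/n$ such that, for $s_n$, the value of $(2-\rho_{\e_n})/\e_n$ is within $1/n$ of $2c_{s_n}$.
Then choose $a_{n+1}\le\min\{\e_n^3,a_n/4\}$.

At noise level $\e_n$, the laws of $(\bx,\by)$ for $s$ and for $s_n$ differ by $O(a_{n+1}/\e_n)=O(\e_n^2)$ in total variation.
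By Step 2 of the proof of Theorem \ref{setthm}, nearly optimal pairs $(A,B)$ for $s$ have mass bounded away from $0$ and $1$.
They become admissible for $s_n$ after $B$ is changed by a set of measure $O(\e_n^2)$.
Since $c_{s_n}\to c_s$, the system defined by $s$ has $\limsup(2-\rho_\e)/\e\ge2c_s$.

At noise level $\e=a_n/n$, take $A=(3a_n/2,1)$, and let $B$ be the right half-line of the same mass.
Magnify by $1/\e$ about $3a_n/2$ and about its image.
Then $T$ converges locally uniformly to the linear map of slope $\int_0^1\Psi$, and $h_\mu$ converges weakly-$*$ to the constant $c_s\int_0^11/\varphi(\Psi)$.
The two fluxes in Step 4 therefore converge to their values for these constant data, and as there $\e^{-1}\En_1(\one_A,\one_B)\to\kappa c_s$.
Since $\mu(A)\to1/2$, we obtain $\liminf(2-\rho_\e)/\e\le2\kappa c_s<2c_s$.

\subsection{A boundary layer of order $\e^3$}

We show that the error in Theorem \ref{ratethm} need not be $o(\e^3)$, even for a linear map on an ellipse.
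Let $d=2$, $T=\mathrm{diag}(2,3)$, $\Sigma=I+T^{-2}$ and $X=\Sigma^{1/2}B_1(0)$, with uniform $\mu$ and free noise.
In the coordinates $\Sigma^{-1/2}x$, the limiting eigenproblem is the Neumann problem on the disc.
So $\lambda_2$ has an eigenfunction $u$, with $\|u\|_\mu=1$, that is smooth on $\R^2$ and not constant on $\partial X$.
On $\partial X$ it satisfies $\nabla u\cdot\Sigma n=0$, where $n$ is the outer normal.

Here $\hat\bx=\bx+\e\zeta$, where $\zeta=\xi+T^{-1}\eta$ is symmetric and independent of $\bx$.
With $D=u(\hat\bx)-u(\bx)$, Taylor's formula gives $\E D^2=\lambda_2\e^2/4+O(\e^4)$.
Since $u$ has mean zero and $u(\hat\bx)$ is a function of $\by$,
\[
1-\sigma_2^2\le1-\|\Le u\|_{\nu_\e}^2=\E\,\mathrm{Var}(D\mid\by)=\E D^2-\E\bigl(\E[D\mid\by]^2\bigr).
\]
Consider the point $\hat x=b+\e tn(b)$, where $b\in\partial X$ and $0<t<1+|T^{-1}n|$.
As $\e\to0$, the density of $\hat\bx$ there tends to $h_\mu\Prob(\zeta\cdot n>t)$, and the law of $\zeta$ given $\hat\bx=\hat x$ tends to its law given $\zeta\cdot n>t$.
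By Fatou's lemma,
\[
\liminf\e^{-3}\E\bigl(\E[D\mid\by]^2\bigr)\ge h_\mu\int_{\partial X}\int_0^{1+|T^{-1}n|}\Prob(\zeta\cdot n>t)\bigl(\nabla u\cdot\E[\zeta\mid\zeta\cdot n>t]\bigr)^2dt\,d\mathcal H^1 .
\]
As $t$ approaches its upper limit, $\E[\zeta\mid\zeta\cdot n>t]$ tends to the extreme point $n+T^{-2}n/|T^{-1}n|$ of the support of $\zeta$.
By the boundary condition, its scalar product with $\nabla u$ is $(1-|T^{-1}n|^{-1})\nabla u\cdot n$.
This is nonzero wherever $\nabla u\ne0$ and $n$ is not parallel to $\Sigma n$, which holds on an arc of $\partial X$.
The integral is therefore positive, and $1-\sigma_2\le\lambda_2\e^2/8-c\e^3$.

\appendix
\section{Proofs}

\subsection{Smoothing and kernel estimates}\label{appsmooth}

\begin{proof}[Proof of Lemma \ref{smooth}]
Put
\[
S_\e\phi(x)=\int_\Omega\theta(x,x')\phi(x')\,dx',\qquad\theta(x,x')=\frac{(\e/2-|x-x'|)_+}{\int_\Omega(\e/2-|x-z|)_+\,dz}.
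\]
Then $\theta+\e|\nabla_x\theta|\le C\e^{-d}$, $\int_\Omega\theta\,dx'=1$ and $\int_\Omega\nabla_x\theta\,dx'=0$.
We may assume that the right side of the lemma is finite, so that $\psi\in L^q(\Omega)$.
Let $m(x)$ be the mean of $\psi$ over $\Omega_x=\Omega\cap B_{\e/2}(x)$.
By Jensen's inequality,
\begin{align*}
|S_\e\phi(x)-m(x)|^q+\e^q|\nabla S_\e\phi(x)|^q&\le C\e^{-2d}\iint_{\Omega_x\times\Omega_x}|\phi(x')-\psi(z)|^q\,dx'\,dz,\\
|\phi(x)-m(x)|^q&\le C\e^{-d}\int_{\Omega_x}|\phi(x)-\psi(z)|^q\,dz,\\
|\psi(x)-S_\e\phi(x)|^q&\le C\e^{-d}\int_{\Omega_x}|\phi(x')-\psi(x)|^q\,dx'.
\end{align*}
Integrate over $x$, noting that any two points of $\Omega_x$ are within $\e$ of each other.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
If $C_0$ is large, none of the balls involved meets a boundary, so the two conventions agree.
All kernels vanish for $|\zeta|>R$.
For $|\zeta|\le R$, with $M=DT(x_0)$,
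\begin{align*}
K^\e(x,\zeta)&=|\det DT(x+\e\zeta)|\int\alpha(\xi)\,\alpha\Bigl(\frac{T(x+\e\zeta)-T(x+\e\xi)}\e\Bigr)d\xi,\\
K_{x_0}(\zeta)&=|\det M|\int\alpha(\xi)\,\alpha(M(\zeta-\xi))\,d\xi .
\end{align*}
The arguments of the second factors differ by $O(\omega(r))$.
So the integrands differ only where $|M(\zeta-\xi)|=1+O(\omega(r))$, which is a set of measure $O(\omega(r))$.
This proves the estimate for $K^\e$, also at all points within $2R\e$ of $x$.

It follows that, within $R\e$ of $x$, the density $\hat h(z)=\int h_\mu(z-\e v)K^\e(z-\e v,v)\,dv$ of $\hat\bx$ equals $h_\mu(x_0)+O(\omega(r))$.
It is at least $c$ there, by Lemma \ref{basic} (2).
Substitute these estimates into
\[
W^\e(x,\zeta)=h_\mu(x)h_\mu(x+\e\zeta)\int\frac{K^\e(x,v)K^\e(x+\e\zeta,v-\zeta)}{\hat h(x+\e v)}\,dv
\]
and use the evenness of $K_{x_0}$.
\end{proof}

\subsection{Regularity below the noise scale}\label{appsmall}

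\begin{proof}[Proof of Lemma \ref{small}]
For free noise $h_{\nu_\e}$ is not bounded below on $Y_\e$, and we first deal with this.
By Lemma \ref{basic} (3), $p(\cdot,y)\ge p(x,y)/2$ within distance $c\e^{d+1}p(x,y)$ of $x$.
Hence $h_{\nu_\e}(y)\ge c(\e^dp(x,y))^{d+1}$.
Since $p(x,\cdot)$ is supported in a ball of radius $C\e$,
\begin{equation}\label{tail}
\int_{\{h_{\nu_\e}<\tau\}}p(x,y)\,dy\le C\tau^{1/(d+1)}\qquad\text{for all }x\in X,\ \tau>0 .
\end{equation}

Write $\Le^*\Le=\mathcal A_1+\mathcal A_2$, where $\mathcal A_2=\Le^*\one_{\{h_{\nu_\e}<\tau\}}\Le$.
For small $\tau$, (\ref{tail}) shows that $\mathcal A_2$ has norm at most $1/8$ on $L^\infty$.
Its kernel is symmetric, so by Schur's test the same bound holds on $L^2(\mu)$.
The kernel of $\mathcal A_1$ is bounded.
As $\sigma^2\ge1/4$, the series $f=\sum_{n\ge0}\sigma^{-2n-2}\mathcal A_2^n\mathcal A_1f$ converges in $L^\infty$.
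Then $f=\sigma^{-2}\Le^*\Le f$ is continuous, by Lemma \ref{basic} (3).

Let $D<\infty$ be the supremum of $|f(x)-f(x')|$ over $|x-x'|\le R\e$.
For such a pair, let $\kappa$ be the mean of $f$ on $X\cap B_{2R\e}(x)$.
Chaining along short paths shows that $|f-\kappa|\le CD$ on this set.
We have
\begin{equation}\label{diff}
\sigma^2(f(x)-f(x'))=\int\bigl(p(x,y)-p(x',y)\bigr)\bigl(\Le f(y)-\kappa\bigr)\,dy .
\end{equation}
For the relevant $y$, $\Le f(y)$ is an average of $f$ over points of $X\cap B_{2R\e}(x)$.
So $|\Le f(y)-\kappa|\le CD$, and also $|\Le f(y)-\kappa|\le C\tau^{-1}\Osc(x,2R\e)$ if $h_{\nu_\e}(y)\ge\tau$.
With (\ref{tail}) this gives
\[
D\le C\tau^{1/(d+1)}D+C\tau^{-1}\sup_{x_0}\Osc(x_0,2R\e).
\]
Fixing a small $\tau$, we get $D\le C\sup_{x_0}\Osc(x_0,2R\e)$.
Finally, (\ref{diff}) and Lemma \ref{basic} (3) give $|f(x)-f(x')|\le CD|x-x'|/\e$.
\end{proof}

\subsection{Proof of Proposition \ref{decay}: the H\"older estimate}\label{appholder}

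Normalise $\|f\|_\infty=1$, and write $B_r=B_r(0)$.

\emph{Local coordinates.}
Let $\HH=\R^d$ if $x_0\in X$, and $\HH=\{x_d>0\}$ if $x_0\in\partial X$.
Choose a chart $\Phi$ with $\Phi(x_0)=0$ that identifies $X$ with $\HH$ near $x_0$.
It is a translation in the first case, and flattens the boundary graph in the second.
Under Assumption \ref{A4}, $D\Phi$ has modulus of continuity $C\omega$, and we compose $\Phi$ with a linear map preserving $\HH$ to arrange
\begin{equation}\label{norm}
D\Phi(x_0)\Sigma(x_0)D\Phi(x_0)^\top=I .
\end{equation}
For small $r_*$ these charts are uniformly bi-Lipschitz, and $\Phi^{-1}(B_\varrho)\subset B_{r_1/2}(x_0)$ with $\varrho=cr_1$.
We write $f$ for $f\circ\Phi^{-1}$, extended to $B_\varrho$ as an even function of $x_d$ in the boundary case.
Put $O_r=\inf_\kappa[f-\kappa]_{B_r}$.

The quantities $O_r$ and $\Osc(x_0,r)$ bound each other after a bounded change of radius.
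Shrinking a radius by a bounded factor increases either by at most a bounded factor.
So, for constants $\theta\in(0,1)$ and $\Lambda\ge R$ of our choice, we may assume $\varrho\ge2\Lambda\e$, and it suffices to prove
\begin{equation}\label{goal}
O_r\le C(r/\varrho)^\gamma\bigl(O_{\varrho/2}+\varrho^2/r_\sigma^2\bigr)\qquad\text{for }r=\theta^j\varrho/2\ge\Lambda\e,\ j\ge0 .
\end{equation}

Let $\pi$ be the law of $(\Phi(\bx),\Phi(\tilde\bx))$, restricted to $(B_\varrho\cap\HH)^2$.
After enlarging $R$, it has the following properties, for some $c_0\in(0,1)$.
\begin{itemize}
\item[(P1)] $\pi$ is symmetric, is supported on $\{|x-\tilde x|\le R\e\}$, and has marginals at most $C\ell$.
\item[(P2)] $\pi$ has density at least $c\e^{-d}$ on $\{|x-\tilde x|<c_0\e\}$.
\item[(P3)] $|\int\delta f\,\delta\phi\,d\pi|\le C\e^2r_\sigma^{-2}\int|\phi|$ for bounded $\phi$ supported in $B_{\varrho/2}$.
\end{itemize}
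Here (P1) is clear, and (P3) follows from (\ref{weak}).
For (P2), the density of $(\bx,\tilde\bx)$ in the original coordinates is
\[
h_\mu(x)h_\mu(\tilde x)\int\frac{p(x,y)p(\tilde x,y)}{h_{\nu_\e}(y)}\,dy\ge c\int\min\{p(x,y),p(\tilde x,y)\}^2\,dy .
\]
If $|x-\tilde x|<\e/2$, the minimum has integral at least $\int\min\{p_X(x,z),p_X(\tilde x,z)\}\,dz\ge c$.
It is supported in a ball of radius $C\e$, so the Cauchy--Schwarz inequality gives (P2).

\emph{Energy estimates.}
For a ball $B$ define
\[
N(u;B)^2=\e^{-2}\int_{B\times B}|\delta u|^2\,d\pi+\e^{-d-2}\iint_{B\times B,\ |x-\tilde x|<c_0\e}|\delta u|^2\,dx\,d\tilde x .
\]
Let $u$ be $f-\kappa$, $(f-\kappa)_+$ or $(\kappa-f)_+$, where $\kappa\in\R$.
If $B_t(a)\subset B_{\varrho/2}$ and $t-s\ge2R\e$, then
\begin{equation}\label{cacc}
N(u;B_s(a))^2\le\frac C{(t-s)^2}\int_{B_t(a)}u^2+\frac C{r_\sigma^2}\int_{B_t(a)}|u| .
\end{equation}
To see this, take a cutoff $\chi$ equal to $1$ on $B_s(a)$ and supported in $B_{(s+t)/2}(a)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/(t-s)$.
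With the minus sign in the case $u=(\kappa-f)_+$,
\[
\pm\delta f\,\delta(\chi^2u)\ge\delta u\,\delta(\chi^2u)=|\delta(\chi u)|^2-u(x)u(\tilde x)|\delta\chi|^2 .
\]
Now (P1), and (P3) with $\phi=\chi^2u$, bound the first term of $N^2$.
By (P2) the same bound holds for the part of the second term over $\HH\times\HH$.
For the rest of the second term we may assume $a_d\ge0$, by evenness.
The folding map $x\mapsto(x_1,\dots,x_{d-1},|x_d|)$ then sends $B_s(a)$ into itself, preserves $u$, and does not increase distances.
So the second term is at most four times its part over $\HH\times\HH$.

Next, for any $u$, and $|v|+\e\le t-s$,
\begin{equation}\label{trans}
\|u(\cdot+v)-u\|_{L^2(B_s(a))}\le C(|v|+\e)N(u;B_t(a)).
\end{equation}
For $|v|\le c_0\e/2$, compare both $u(x)$ and $u(x+v)$ with the mean of $u$ over $B_{c_0\e/2}(x)$.
For general $v$, divide the translation into steps of this size.
Let $j_b$ be a standard radial mollifier supported in $B_b$.
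Averaging (\ref{trans}) against $j_b$ and $\nabla j_b$ gives, for $\e\le b\le t-s-\e$,
\begin{equation}\label{moll}
\|u-u*j_b\|_{L^2(B_s(a))}+b\|\nabla(u*j_b)\|_{L^2(B_s(a))}\le CbN(u;B_t(a)).
\end{equation}

\emph{Decay of the oscillation.}
We use De Giorgi's theorem \cite[Chapter 7]{Giusti} in the following form.
Suppose that $u\in H^1_{\rm loc}(B_1)$, $[u]_{B_1}\le1$, and
\begin{equation}\label{DG}
\int_{B_s(a)}|\nabla w|^2\le\frac{C_1}{(t-s)^2}\int_{B_t(a)}w^2
\end{equation}
for all $w=(u-\kappa)_+$ and $w=(\kappa-u)_+$, and all $s<t$ with $\overline{B_t(a)}\subset B_1$.
Then the oscillation of $u$ on $B_\theta$ is at most $C_2\theta^{\gamma_1}$ for $\theta\le1/2$, where $C_2$ and $\gamma_1\in(0,1)$ depend only on $d$ and $C_1$.

The constant $C_1$ that arises below depends only on the constants in (\ref{cacc}) and (\ref{trans}).
Put $\gamma=\gamma_1/2$, and fix $\theta\le1/2$ with $C_2\theta^{\gamma_1}<\theta^\gamma$.
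We claim that for large $\Lambda$,
\begin{equation}\label{onestep}
O_{\theta r}\le\theta^\gamma M_r,\qquad M_r:=\max\{O_r,\Lambda r^2/r_\sigma^2\},\qquad\text{whenever }\Lambda\e\le r\le\varrho/2 .
\end{equation}
If not, there are counterexamples with $\Lambda=n\to\infty$, in which $\e$, $r$, $f$ and the chart depend on $n$.
Put $u_n(x)=(f(rx)-\kappa_n)/M_r$, where $\kappa_n$ is the mean of $f$ on $B_r$.
Then $[u_n]_{B_1}\le1$ and $\inf_\kappa[u_n-\kappa]_{B_\theta}>\theta^\gamma$.
After rescaling, (\ref{cacc})--(\ref{moll}) hold for $u_n$ and its truncations, with $\e$ replaced by $\e/r\le1/n$ and $r_\sigma^{-2}$ replaced by $r^2/(r_\sigma^2M_r)\le1/n$.
By (\ref{cacc}), (\ref{moll}) and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(B_1)$ to some $u\in H^1_{\rm loc}(B_1)$ with $[u]_{B_1}\le1$.

Combine (\ref{trans}) and (\ref{cacc}) through the intermediate radius $(s+t)/2$, and let $n\to\infty$.
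Every truncation $w$ of $u$ then satisfies
\[
\|w(\cdot+v)-w\|_{L^2(B_s(a))}\le C|v|(t-s)^{-1}\|w\|_{L^2(B_t(a))}\qquad\text{for }|v|<(t-s)/4 .
\]
Letting $v\to0$ gives (\ref{DG}).
So $u$ oscillates by less than $\theta^\gamma$ on $B_\theta$, a contradiction.
This proves (\ref{onestep}).
Since $\theta^2\le\theta^\gamma$, it follows that $M_{\theta r}\le\theta^\gamma M_r$, and iteration gives (\ref{goal}).
\qed

\subsection{Proof of Proposition \ref{decay}: the Lipschitz estimate}\label{applip}

We keep the notation of Appendix \ref{appholder}, impose Assumption \ref{A4}, and choose $\theta$ and $\Lambda$ afresh.
The main step is a harmonic approximation whose error is linear in $\omega$.

\begin{lemma}\label{harm}
There is a constant $\Lambda_0$ such that, for $\Lambda_0\e\le r\le\varrho/16$, some harmonic function $F$ on $B_r$ satisfies
\[
[f-F]_{B_r}\le C\bigl(\omega(r)+(\e/r)^{1/3}\bigr)O_{8r}+Cr^2/r_\sigma^2 .
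\]
\end{lemma}
\begin{proof}
Let $\HH'=\R^d$ in the interior case and $\HH'=\{x_d>R\e\}$ in the boundary case.
For $R$ and $\Lambda_0$ large, the points of $\HH'\cap B_{2r}$ correspond to points at distance at least $C_0\e$ from $\partial X$.
The Jacobian of $\Phi^{-1}$ on $B_{3r}$ is $J+O(\omega(r))$, where $J=|\det D\Phi(x_0)|^{-1}$.
Also $\e^{-1}(\Phi^{-1}(x+\e\zeta)-\Phi^{-1}(x))=D\Phi(x_0)^{-1}\zeta+O(\omega(r))$ for $x\in B_{2r}$ and $|\zeta|\le R$.
Since $W_{x_0}$ is Lipschitz, Lemma \ref{kernel} shows that, for $x\in\HH'\cap B_{2r}$, the density of $(x,(\tilde x-x)/\e)$ under $\pi$ is
\begin{equation}\label{frozen}
W(\zeta)+O(\omega(r)),\qquad W(\zeta):=J^2W_{x_0}(D\Phi(x_0)^{-1}\zeta).
\end{equation}
We may assume that $W$ is supported in $\overline{B_R}$.
By (\ref{moment}) and (\ref{norm}), $\int W\zeta\zeta^\top d\zeta=\kappa_0I$ with $\kappa_0\asymp1$.

Put
\[
\beta=(\e/r)^{1/3},\qquad b=\beta r,\qquad E=r^{d/2}\bigl(O_{8r}/r+r/r_\sigma^2\bigr).
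\]
Then $\e/b=\beta^2$, and $R\e\le b\le r/4$ if $\Lambda_0$ is large.
By (\ref{cacc}), $N(f;B_{4r})\le CE$.
Let $v=f*j_\e$ and $\bar v=v*j_b$.
By (\ref{moll}),
\begin{equation}\label{vbounds}
\|f-v\|_{L^2(B_{3r})}\le C\e E,\qquad\|\nabla v\|_{L^2(B_{3r})}\le CE,\qquad\|f-\bar v\|_{L^2(B_r)}\le C\beta rE .
\end{equation}
Let $F$ be the harmonic function on $B_r$ with the same boundary values as $\bar v$.
If $F=\bar v$ we are done.
Otherwise let $\psi\in H_0^1(B_r)$ be the positive multiple of $\bar v-F$ with $\|\nabla\psi\|_2=1$, and put $\phi=\psi*j_b$ and $G=\one_{\HH'}\nabla\phi$.
In the boundary case $v$, $\psi$ and $\phi$ are even in $x_d$.
Therefore, in both cases,
\begin{equation}\label{dual}
\|\nabla(\bar v-F)\|_{L^2(B_r)}=\int\nabla\bar v\cdot\nabla\psi=\int\nabla v\cdot\nabla\phi\le2\Bigl|\int_\HH\nabla v\cdot\nabla\phi\Bigr| .
\end{equation}

Let $m(x)=[\,|\nabla\psi|\,]_{B_{2b}(x)}$, which is supported in $B_{2r}$.
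On $B_{R\e}(x)$ we have $|\nabla\phi|+b|\nabla^2\phi|\le Cm(x)$.
By Fubini's theorem, $\int m^2=1$ and $\int_{|x_d|\le2R\e}m^2\le C\e/b=C\beta^2$.
Hence
\begin{equation}\label{Gbounds}
\|G\|_2\le1,\qquad\|G-\one_\HH\nabla\phi\|_2\le C\beta,\qquad\sup_{|z|\le R\e}\|G(\cdot+z)-G\|_2\le C\beta .
\end{equation}

Consider $\mathcal I=\e^{-2}\int\delta f\,\delta\phi\,d\pi$.
By (P3) and the Poincar\'e inequality, $|\mathcal I|\le Cr^{1+d/2}/r_\sigma^2$.
On the support of $\pi$,
\[
|\delta\phi-(\tilde x-x)\cdot G(x)|\le C\e\,m(x)\bigl(\beta^2+\one_{\HH\setminus\HH'}(x)\bigr).
\]
By (P1) and the Cauchy--Schwarz inequality, replacing $\delta\phi$ by $(\tilde x-x)\cdot G(x)$ changes $\mathcal I$ by $O(\beta E)$.
By (\ref{frozen}) and (\ref{trans}), then replacing the density of $\pi$ by $W$ changes it by $O(\omega(r)E)$.
Thus
\[
\mathcal I=\iint W(\zeta)\frac{f(x+\e\zeta)-f(x)}\e\,\zeta\cdot G(x)\,dx\,d\zeta+O\bigl((\beta+\omega(r))E\bigr).
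\]
Write $f=(f-v)+v$ and move the translations onto $G$.
The double integral becomes
\begin{align*}
&\iint W(\zeta)\frac{f(x)-v(x)}\e\,\zeta\cdot\bigl(G(x-\e\zeta)-G(x)\bigr)\,dx\,d\zeta\\
&\qquad+\int_0^1\!\!\iint W(\zeta)\,\zeta\cdot\nabla v(x)\ \zeta\cdot G(x-t\e\zeta)\,dx\,d\zeta\,dt .
\end{align*}
By (\ref{vbounds}) and (\ref{Gbounds}), this equals $\kappa_0\int_\HH\nabla v\cdot\nabla\phi+O(\beta E)$.
Now (\ref{dual}) gives
\[
\|\nabla(\bar v-F)\|_{L^2(B_r)}\le C(\beta+\omega(r))E+Cr^{1+d/2}/r_\sigma^2 .
\]
The Poincar\'e inequality and the last bound in (\ref{vbounds}) complete the proof.
\end{proof}

Let $P_r$ be the affine function that minimises $[f-P]_{B_r}$, and put $\Theta(r)=[f-P_r]_{B_r}/r$.
Then $O_r/r\asymp\Theta(r)+|\nabla P_r|$.
Let $8\Lambda_0\e\le r\le\varrho/2$ and $\theta\le1/16$, and apply Lemma \ref{harm} at radius $r/8$.
On $B_{\theta r}$, the harmonic function $F-P_r$ differs from its first-order Taylor polynomial by at most $C\theta^2[F-P_r]_{B_{r/8}}$.
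Writing $\tilde\omega(r)=\omega(r)+(\e/r)^{1/3}$, we obtain
\[
\Theta(\theta r)\le C\theta\,\Theta(r)+C_\theta\Bigl(\tilde\omega(r)\bigl(\Theta(r)+|\nabla P_r|\bigr)+\frac r{r_\sigma^2}\Bigr).
\]
Comparing the two affine functions on $B_{\theta r}$ also gives $|\nabla P_{\theta r}-\nabla P_r|\le C_\theta\Theta(r)$.

Fix $\theta$ with $C\theta\le1/2$.
Put $t_j=\theta^j\varrho/2$, and let $n$ be such that $t_n\ge\Lambda\e$, where $\Lambda\ge8\Lambda_0$.
Let $M=\max_{j\le n}(\Theta(t_j)+|\nabla P_{t_j}|)$.
Summing the two inequalities over $j$ gives
\[
\sum_{j\le n}\Theta(t_j)\le2\Theta(t_0)+CM\sum_{j\le n}\tilde\omega(t_j)+\frac{C\varrho}{r_\sigma^2},\qquad M\le|\nabla P_{t_0}|+C\sum_{j\le n}\Theta(t_j).
\]
Moreover,
\[
\sum_{j\le n}\tilde\omega(t_j)\le C\int_0^{Cr_*}\frac{\omega(t)}t\,dt+C\Lambda^{-1/3}.
\]
By the Dini condition this is as small as we wish if $r_*$ is small and $\Lambda$ is large.
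The term containing $M$ can then be absorbed, which leaves $M\le C(O_{\varrho/2}/\varrho+\varrho/r_\sigma^2)$.
Since $O_{t_n}\le Ct_nM$, this is (\ref{goal}) with $\gamma=1$.
\qed

\begin{thebibliography}{99}

\bibitem{AB98}
G.~Alberti and G.~Bellettini.
A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies.
{\em European J. Appl. Math.}, 9, 1998.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
{\em Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem{ASh16}
S.N. Armstrong and Z.~Shen.
Lipschitz estimates in almost-periodic homogenization.
{\em Comm. Pure Appl. Math.}, 69, 2016.

\bibitem{ASm16}
S.N. Armstrong and C.K. Smart.
Quantitative stochastic homogenization of convex integral functionals.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.

\bibitem{AL87}
M.~Avellaneda and F.-H. Lin.
Compactness methods in the theory of homogenization.
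{\em Comm. Pure Appl. Math.}, 40, 1987.

\bibitem{BBM01}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Another look at Sobolev spaces.
In {\em Optimal Control and Partial Differential Equations}. IOS Press, 2001.

\bibitem{CGL22}
J.~Calder, N.~Garc\'{\i}a Trillos, and M.~Lewicka.
Lipschitz regularity of graph Laplacians on random data clouds.
{\em SIAM J. Math. Anal.}, 54, 2022. arXiv:2007.06679.

\bibitem{DJM16}
A.~Denner, O.~Junge, and D.~Matthes.
Computing coherent sets using the Fokker--Planck equation.
{\em J. Comput. Dyn.}, 3, 2016. arXiv:1512.03761.

\bibitem{DLM11}
P.~Diaconis, G.~Lebeau, and L.~Michel.
Geometric analysis for the Metropolis algorithm on Lipschitz domains.
{\em Invent. Math.}, 185, 2011.

\bibitem{F13}
G.~Froyland.
An analytic framework for identifying finite-time coherent sets in time-dependent dynamical systems.
{\em Physica D}, 250, 2013. Statements are numbered as in arXiv:1210.7418.

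\bibitem{F15}
G.~Froyland.
Dynamic isoperimetry and the geometry of Lagrangian coherent structures.
{\em Nonlinearity}, 28, 2015. arXiv:1411.7186.

\bibitem{FK20}
G.~Froyland and E.~Kwok.
A dynamic Laplacian for identifying Lagrangian coherent structures on weighted Riemannian manifolds.
{\em J. Nonlinear Sci.}, 30, 2020. arXiv:1610.01128.

\bibitem{FSM10}
G.~Froyland, N.~Santitissadeekorn, and A.~Monahan.
Transport in time-dependent dynamical systems: Finite-time coherent sets.
{\em Chaos}, 20:043116, 2010.

\bibitem{GSBLB16}
N.~Garc\'{\i}a Trillos, D.~Slep\v{c}ev, J.~von Brecht, T.~Laurent, and X.~Bresson.
Consistency of Cheeger and ratio graph cuts.
{\em J. Mach. Learn. Res.}, 17, 2016.

\bibitem{Giusti}
E.~Giusti.
{\em Direct Methods in the Calculus of Variations}.
World Scientific, 2003.

\bibitem{Grisvard}
P.~Grisvard.
{\em Elliptic Problems in Nonsmooth Domains}.
Pitman, 1985.

\bibitem{KK20}
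D.~Karrasch and J.~Keller.
A geometric heat-flow theory of Lagrangian coherent structures.
{\em J. Nonlinear Sci.}, 30, 2020.

\bibitem{KS21}
D.~Karrasch and N.~Schilling.
A Lagrangian perspective on nonautonomous advection-diffusion processes in the low-diffusivity limit.
arXiv:2102.04777, 2021.

\bibitem{LM10}
G.~Lebeau and L.~Michel.
Semi-classical analysis of a random walk on a manifold.
{\em Ann. Probab.}, 38, 2010.

\bibitem{Ponce04}
A.C. Ponce.
A new approach to Sobolev spaces and connections to $\Gamma$-convergence.
{\em Calc. Var. Partial Differential Equations}, 19, 2004.

\bibitem{SKJ21}
N.~Schilling, D.~Karrasch, and O.~Junge.
Heat-content and diffusive leakage from material sets in the low-diffusivity limit.
arXiv:2102.08311, 2021.

\end{thebibliography}
\end{document}
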